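\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\e{\varepsilon}\def\vr{\varrho}\def\vt{\vartheta}
\def\dv{\operatorname{div}}\def\dist{\operatorname{dist}}
\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cP{\mathcal P}
\def\cQ{\mathcal Q}\def\cW{\mathcal W}\def\bS{\mathbb S}\def\bX{\mathbb X}
\def\fh{\mathfrak h}\def\fm{\mathfrak m}\def\fd{\mathfrak d}
\def\Y#1{\|#1\|_{\mathbb Y^\e}}\def\av#1{\langle#1\rangle}

\begin{document}
\title{Robust exponential attractors\\ for Rayleigh--B\'enard convection in a compressible fluid}
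\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Navier--Stokes--Fourier system with gravity, no-slip walls and prescribed wall temperature. The Mach number is proportional to a small parameter $\e$ and the Rayleigh number is arbitrary. The Prandtl number is arbitrary in two dimensions and large in three. We construct compact sets $\cM_\e$ of regular states, of uniformly bounded fractal dimension, which attract all weak solutions at a uniform exponential rate. They depend H\"older continuously on $\e$, up to the Oberbeck--Boussinesq limit $\e=0$. In particular, the attractor of Feireisl and \'Swierczewska-Gwiazda is regular and finite dimensional in this regime.
\end{abstract}

\section{Introduction}
A viscous, heat-conducting gas driven by gravity and by the heating of its container obeys the Navier--Stokes--Fourier (NSF) system
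\begin{align}
&\rho_t+\dv(\rho u)=0,\label{n1}\\
&\beta\big[(\rho u)_t+\dv(\rho u\otimes u)\big]+\e^{-2}\nabla p=\dv\bS+\e^{-1}\rho\nabla G,\label{n2}\\
&(\rho s)_t+\dv(\rho su-\kappa\nabla\log\theta)=\sigma:=\e^2\theta^{-1}\bS:\nabla u+\kappa|\nabla\log\theta|^2,\label{n3}
\end{align}
with the boundary conditions
\begin{equation}
u=0,\qquad\theta=1+\e\Theta_B\qquad\text{on }\partial\Omega.\label{n4}
\end{equation}
Here $\Omega$ is a smooth bounded domain of $\mathbb R^n$ or the layer $\mathbb T^{n-1}\times(0,1)$, with $n=2,3$. The unknowns are the density $\rho$, of mean one, the temperature $\theta$ and the velocity $u$. The pressure $p$ and the entropy $s$ are functions of $(\rho,\theta)$, the conductivity is $\kappa=\kappa(\theta)$, and
\[
\bS=\mu(\theta)A(u),\qquad A(u)=\nabla u+\nabla u^{\top}-\tfrac2n(\dv u)\mathbb I .
\]
The potential $G$, of mean zero, and the datum $\Theta_B$ are smooth, independent of time and of any size. Up to fixed factors, $1/\beta$ is the Prandtl number and $\e\sqrt\beta$ is the Mach number.

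On bounded time intervals, $u$ and $(\theta-1)/\e$ converge as $\e\to0$ to a solution of the Oberbeck--Boussinesq (OB) system
\begin{equation}
\begin{aligned}
&\beta(v_t+v\cdot\nabla v)-\bar\mu\Delta v+\nabla\Pi=-\alpha\Theta\nabla G,\qquad\dv v=0,\\
&M\Theta_t+v\cdot\nabla(c_p\Theta-\alpha G)=\bar\kappa\Delta\Theta,\qquad(v,\Theta)|_{\partial\Omega}=(0,\Theta_B),
\end{aligned}\label{ob}
\end{equation}
see \cite{BFO,FF}. The constants and the nonlocal operator $M$ are defined in Section 2. The long-time behavior of \eqref{ob} is studied in \cite{FRS}. For the classical OB system, the attractor is regular and finite dimensional if $n=2$ \cite{FMT}, and regular at large Prandtl number if $n=3$ \cite{W}.

Much less is known for the NSF system. Global weak solutions exist \cite{CF}, but they may contain vacuum and their uniqueness is unknown. Feireisl and \'Swierczewska-Gwiazda \cite{FS} proved that they have a bounded absorbing set and a compact trajectory attractor. This attractor is a single point when the driving is weak \cite{FLS}. We refer to \cite{FLSY} for a recent account with numerical experiments, and to \cite{FNe} for data assimilation in this setting. For barotropic flows, see \cite{HZ} on determining nodes in one dimension and \cite{SX} on exponential convergence to equilibrium under potential forces. To our knowledge, outside the weakly driven case it has remained open whether the NSF attractor consists of regular solutions, whether it is finite dimensional, and how fast it attracts.

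We address these questions for small $\e$ by constructing a robust family of exponential attractors. The scheme is the one that Grasselli and Wu \cite{GW}, building on \cite{MPZ}, used for the modified phase-field crystal equation. One measures the fast variable in a norm weighted by the small parameter and finds a smooth invariant set that attracts exponentially. The attractors are built in this set after a rescaling, and transitivity of exponential attraction \cite{FGMZ} recovers all solutions. H\"older continuity comes from interpolating a comparison with the limit and a comparison of nearby parameters.

Here the fast variable consists of sound waves, and two obstacles appear. First, sound waves are not compact in time uniformly in $\e$, and energy estimates do not prevent the convective flow from amplifying them. We exclude this by applying the cancellation of Lions and Masmoudi \cite{LM} to \emph{normalized differences} of a weak and a strong solution. Second, the splitting of \cite{GW} into a decaying and a smooth part is not available for weak solutions. We instead follow a weak solution by strong ones, resetting finitely many modes at discrete times. Such resetting is familiar from data assimilation \cite{HOT}. Asymptotic regularity of non-unique solutions near a regular limit was obtained for other equations in \cite{Z,GSZ}.

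Section 2 states the result. Section 3 is devoted to uniform estimates, and Section 4 to the smooth attracting set. The exponential attractors are constructed in Section 5.

\section{Preliminaries and main result}
\subsection{Notation and assumptions}
We write $\|\cdot\|_k$ for the norm of $H^k(\Omega)$ and $|\cdot|_p$ for that of $L^p(\Omega)$. The norm and scalar product of $\bX=L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The mean value is $\av\cdot$, the subspace of $H^k$ with zero mean is $\dot H^k$, and unmarked integrals are over $\Omega$. The Hausdorff semidistance and distance in $\bX$ are $\dist$ and $\dist^{\rm sym}$. Constants $c,C$ and increasing functions $\cQ$ depend on the data but not on $\e$. Other dependences are shown by subscripts.

Let $\cB f$ be the velocity in the homogeneous Stokes problem with divergence $f-\av f$ and zero boundary values. For $1<p<\infty$ and $k\ge0$, $\cB$ maps $W^{k,p}$ into $W^{k+1,p}\cap W^{1,p}_0$ \cite{G}. By duality, $|\cB\dv\psi|_p\le C_p|\psi|_p$ when $\psi$ has zero normal trace.

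As in \cite{FN,FS}, with $Z=\rho\theta^{-3/2}$ and $a_0>0$, we take
\[
p=\theta^{5/2}P(Z)+\tfrac{a_0}3\theta^4,\qquad\rho e=\tfrac32\theta^{5/2}P(Z)+a_0\theta^4,\qquad\rho s=\rho\mathcal S(Z)+\tfrac{4a_0}3\theta^3 ,
\]
and we assume:
\begin{itemize}
\item[(H1)] $P\in C^1[0,\infty)\cap C^\infty(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, $0<\frac53P-ZP'\le CZ$ for $Z>0$, and $\lim_{Z\to\infty}Z^{-5/3}P>0$;
\item[(H2)] $\mathcal S'=-\frac32Z^{-2}(\frac53P-ZP')$ and $0\le\mathcal S\le CZ^{-1/2}$;
\item[(H3)] $\mu,\kappa$ are smooth, $\mu\simeq1+\theta$, $|\mu'|\le C$, and $\kappa\simeq1+\theta^q$ with $q>6$.
\end{itemize}
Gibbs' relation holds, so $s_\rho=-p_\theta/\rho^2$ and $s_\theta=e_\theta/\theta>0$. Moreover $0<p_\theta\le C(\rho+\theta^3)$ and $P'\simeq(1+Z)^{2/3}$. A bar denotes the value at $(1,1)$, and
\[
c_v=\bar e_\theta,\quad\alpha=\bar p_\theta/\bar p_\rho,\quad c_p=c_v+\alpha\bar p_\theta,\quad M\Theta=c_v\Theta+\alpha\bar p_\theta(\Theta-\av\Theta).
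\]
The operator $M$ is symmetric and positive definite on $L^2$.

Let $r,T\in[\frac12,2]$. A tilde denotes the value at $(r,T)$, and $\vr=\rho-r$, $\vt=\theta-T$. Put
\begin{gather*}
H=\rho e-T\rho s-\rho(\tilde e-T\tilde s+\tilde p/r)+\tilde p,\qquad h=\vr^2(1+\rho)^{-1/3},\\
N_p=p-\tilde p-\tilde p_\rho\vr-\tilde p_\theta\vt,\qquad N_s=\rho(s-\tilde s)-r\tilde s_\rho\vr-r\tilde s_\theta\vt,\\
\ell=\log(\theta/T),\qquad Y=\ell+e^{q\ell/2}-1 .
\end{gather*}
Then $H\simeq\vr^2+\vt^2$ on $[\frac14,4]^2$ and $H\simeq1+\rho^{5/3}+\theta^4$ elsewhere (cf.\ \cite[Chapters 3 and 5]{FN}). Treating these two regions separately, we find
\begin{gather}
H\simeq h+\vt^2+\vt^4,\qquad|N_p|+|N_s|\le CH,\label{H1}\\
|\rho(s-\tilde s)|\le C(|\vr|+|\vt|+|\vt|^3)\le C(H^{1/2}+H^{5/6}),\label{H2}\\
|\vt|+|\vt|^3\le C|Y|,\quad\sqrt\kappa\le C(1+|Y|),\quad|\kappa-\tilde\kappa|\le C\sqrt\kappa|Y|,\quad\sqrt\kappa|\nabla\ell|\simeq|\nabla Y|.\label{H3}
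\end{gather}

\subsection{Weak solutions and phase spaces}
We identify $X=(\xi,\Theta,v)$ with $(r,T,v)=(1+\e\xi,1+\e\Theta,v)$. For $U=(\rho,\theta,u)$, the relative energy and the energy are
\[
\cE(U|X)=\int\Big(\frac\beta2\rho|u-v|^2+\e^{-2}H\Big),\qquad E=\cE(U|0).
\]
Following \cite{CF,FS}, we call $U$ a \emph{weak solution} on a closed interval $I$ if the following conditions hold.
\begin{itemize}
\item We have $\rho\ge0$, $\av\rho=1$, $\theta>0$ and $E\in L^\infty_{\rm loc}(I)$. The functions $u,\log\theta,\theta^{q/2}$ belong to $L^2_{\rm loc}(I;H^1)$, and \eqref{n4} holds.
\item Equation \eqref{n1} holds up to the boundary, also in the renormalized sense, and \eqref{n2} holds in distributions.
\item The left side of \eqref{n3} equals $\sigma+\fm$, where $\fm$ is a nonnegative measure.
\item For every smooth $T>0$ equal to $1+\e\Theta_B$ on $\partial\Omega$, in distributions in time,
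\begin{multline}
\frac d{dt}\int\Big(\frac{\beta\e^2}2\rho|u|^2+\rho e-T\rho s\Big)+\int T\sigma\\
\le\int\big(\e\rho u\cdot\nabla G-\rho s(T_t+u\cdot\nabla T)+\kappa\nabla\log\theta\cdot\nabla T\big).\label{bal}
\end{multline}
\end{itemize}
Let $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le\frac14$, and let $T\ge\frac12$. Writing \eqref{bal} for $T-\chi$ and testing \eqref{n3} by $\chi$, we see that $\fm(\chi):=\int\chi\,d\fm$, a measure in time, may be added to the left side of \eqref{bal}. The functions $\cE(U(t)|X)$, $(\rho u,\psi)$ and $(\rho s,\psi)$ used below have essential one-sided limits. Their value at a given time always means the right limit. Inequalities between them that hold almost everywhere then hold at every time.

A \emph{state} is a triple $X$ with $\xi\in\dot H^2$, $v\in H^2\cap H^1_0$, and $\Theta\in H^2$ equal to $\Theta_B$ on $\partial\Omega$. Its \emph{slow coordinates} are $\Theta$ and $v^\circ=v-\cB\dv v$. Its \emph{fast coordinates} are $\dv v$ and
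\[
\zeta=\xi-\xi^0,\qquad\text{where }\xi^0=G/\bar p_\rho-\alpha(\Theta-\av\Theta).
\]
We set
\[
\Y X=\|\Theta\|_2+\|v^\circ\|_2+\|\zeta\|_2+\|\dv v\|_1+\e^{-1}\big(\|\zeta\|_1+\|\dv v\|\big).
\]
For $\e=0$ the fast coordinates must vanish, and the dynamics is \eqref{ob}. A \emph{strong solution} is a solution that is continuous with values in the states and has $X\in C^1(I;L^2)$ and $(v,\Theta)\in L^2(I;H^3)\cap H^1(I;H^1)$ on compact intervals $I$. We write it as $S_\e(t)X(0)$. For states in a bounded subset of $H^2$ and $\e$ small depending on that set, \eqref{H1} gives
\begin{equation}
\cE(X'|X)\simeq\|X-X'\|^2,\qquad\cE(U|X')\le C\big(\cE(U|X)+\|X-X'\|^2\big).\label{tri}
\end{equation}

\subsection{Main result}
\begin{theorem}\label{main}
Assume (H1)--(H3). There is $\beta_0>0$ such that the following holds if $n=2$ and $\beta>0$, or if $n=3$ and $0<\beta\le\beta_0$. There exist $\e_0,\gamma,\nu>0$ and nonempty compact sets $\cM_\e\subset\bX$, $\e\in[0,\e_0]$, with these properties.

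(P1) Every $X\in\cM_\e$ satisfies $\Y X\le C$ and is the initial value of a global strong solution that remains in $\cM_\e$.

(P2) If $\e>0$, every weak solution on $[0,\infty)$ satisfies
\[
\inf_{X\in\cM_\e}\cE(U(t)|X)\le\cQ(E(0))e^{-\gamma t},\qquad t\ge0 .
\]
The set $\cM_0$ attracts exponentially the absorbing set $B_0$ of \eqref{ob} defined in \eqref{B}.

(P3) The fractal dimension of $\cM_\e$ in $\bX$ is at most $C$.

(P4) $\dist^{\rm sym}(\cM_{\e_1},\cM_{\e_2})\le C|\e_1-\e_2|^\nu$ for all $\e_1,\e_2\in[0,\e_0]$.
\end{theorem}

\begin{corollary}\label{cor}
Let $0<\e\le\e_0$. Every weak solution on $\mathbb R$ with bounded energy is strong and satisfies $|\rho-1|+|\theta-1|\le C\e$. The set $\mathcal A_\e$ of values of these solutions, which is the section of the attractor of \cite{FS}, lies in $\cM_\e$. Hence its fractal dimension is at most $C$, and $\dist(\mathcal A_\e,\cM_0)\le C\e^\nu$.
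\end{corollary}

\begin{remark}
The threshold $\e_0$ does not depend on the initial data, which may contain vacuum and have any energy. Since $G$ and $\Theta_B$ are arbitrary, so is the Rayleigh number. The threshold comes from compactness arguments and is not explicit. We make no claim for Mach numbers of order one, nor for $n=3$ and large $\beta$, where we have no regularity theory even for \eqref{ob}.
\end{remark}

\begin{remark}
Compared with \cite{FS}, we take smooth coefficients and zero bulk viscosity, and (H2) adds a rate to the third law $\mathcal S(\infty)=0$. The rate holds for the ideal Fermi gas, where $\mathcal S\simeq Z^{-2/3}$ at infinity, and for $P=Z^{5/3}+Z/(1+Z)$.
\end{remark}

\section{\textit{A priori} dissipative estimates}
We begin with weak solutions. The alternative in Step 3 below goes back to \cite{FP} and is used in \cite{FS}. What we need in addition is uniformity in $\e$.

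\begin{lemma}\label{absw}
There is $R_0$ such that, for small $\e$, every weak solution on $[0,\infty)$ satisfies $E(t)\le C(1+E(0))$ for $t\ge0$ and $E(t)\le R_0$ for $t\ge C(1+E(0))$. The constants are uniform for $\beta\le1$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} For $\delta>0$, Hopf's logarithmic cutoff and Hardy's inequality give a smooth extension $\Theta_b$ of $\Theta_B$ with
\[
|\Theta_b|_\infty\le C,\qquad\big\||u||\nabla\Theta_b|\big\|\le\delta\|\nabla u\|\quad\text{for all }u\in H^1_0 .
\]
In this proof $C$ is independent of $\delta$, and $\e$ is small depending on $\delta$. We define $H,h$ relative to $(1,1)$, and $\ell,Y$ relative to $T_b=1+\e\Theta_b$. Let $\cD=\|\nabla u\|^2+\e^{-2}\|\nabla Y\|^2$ and
\[
E_j=E-\e^{-1}\int\big[\Theta_b(\rho s-\bar s)+(\rho-1)(G-j\bar s\Theta_b)\big],\qquad j=0,1 .
\]
By \eqref{H2}, $\frac12E-C\le E_j\le2E+C$. From \eqref{bal} and \eqref{n1},
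\begin{multline}
E_j'+\int\frac{T_b}\theta\bS:\nabla u+\e^{-2}\int\kappa\big(T_b|\nabla\ell|^2+\nabla T_b\cdot\nabla\ell\big)+\e^{-2}\fm(\chi)\\
\le-\e^{-1}\int\rho(s-j\bar s)u\cdot\nabla\Theta_b .\label{Ej}
\end{multline}
By Korn's inequality and \eqref{H3}, the two integrals on the left add up to at least $c\cD-C_\delta$.

For $j=0$, the right side is at most $\delta\e^{-1}\|\rho s\|\|\nabla u\|$. By (H2), \eqref{H3} and interpolation between $L^1$ and $L^{5/3}$,
\[
\|\rho s\|^2\le C\big(|\theta|_6^6+|\rho|_{12/11}|\theta|_{18}^{3/2}\big)\le C\big((1+\e^2E)^{1/6}+\|\nabla Y\|^2\big).
\]
For $j=1$, \eqref{H2} bounds the right side by $(C\delta+C_\delta(\e^2E)^{1/3})E^{1/2}\|\nabla u\|$. Hence, for small $\delta$,
\begin{equation}
E_j'+c\cD\le\Psi_j(E)+C_\delta,\label{Ej2}
\end{equation}
where $\Psi_0(E)=C\delta\e^{-2}(1+\e^2E)^{1/6}$ and $\Psi_1(E)=(C\delta^2+C_\delta(\e^2E)^{2/3})E$.

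\textbf{Step 2.} Let $b=b(\rho)=(\rho-1)/(\rho+1)$, $\varphi=\cB b$ and $\fh=\int h$. Then
\begin{equation}
\|\varphi\|_{W^{1,p}}\le C_p\quad(p<\infty),\qquad\|\varphi\|_1^2\le C\|b\|^2\le C\fh .\label{phi}
\end{equation}
The equation $b_t+\dv(bu)=(b-\frac12(1-b^2))\dv u$ gives $|\varphi_t|_6\le C\|\nabla u\|$. We test \eqref{n2} by $\varphi$. This is justified by mollifying $b$ in space and using the commutator lemma of \cite{DL}. The pressure term converges because $\dv\varphi$ remains bounded.

By Jensen's inequality, $\av b=b(\rho_*)$ for some $\rho_*\in[0,1]$. Therefore
\[
\int p(\rho,1)\dv\varphi=\int\big(p(\rho,1)-p(\rho_*,1)\big)\big(b-b(\rho_*)\big)\ge c\int\frac{(\rho-\rho_*)^2}{(1+\rho)^{1/3}}\ge c\fh .
\]
The last step uses $1-\rho_*=\av{\rho-\rho_*}$ and the Cauchy--Schwarz inequality. Next, for $T\in[\frac12,2]$ we have $|p(\rho,\theta)-p(\rho,T)|\le C(|\vt|+\vt^4+\rho|\vt|1_{\{\rho>4\}})$. So Young's inequality gives
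\begin{equation}
\int|p(\rho,\theta)-p(\rho,T)||\dv\varphi|\le\eta\fh+C_\eta\int(\vt^2+\vt^4),\qquad\eta>0 .\label{th}
\end{equation}
We use this with $T=1$, in which case $\int(\vt^2+\vt^4)\le C\e^2(1+\cD)$. The other terms satisfy
\begin{gather*}
\int\rho|u||\varphi_t+u\cdot\nabla\varphi|\le C|\rho|_{5/3}\cD,\qquad\int|\bS||\nabla\varphi|\le C(1+\cD),\\
\int\rho|\varphi|\le C\fh^{1/2},\qquad\beta\int\rho|u||\varphi|\le CE^{1/2}.
\end{gather*}
Also $\int\rho|u|^2\le C|\rho|_{5/3}\cD$. With $E^*=\operatorname{ess\,sup}_{[t,t+1]}E$, we obtain
\begin{equation}
\int_t^{t+1}E\le C(1+\e^2E^*)^{3/5}\int_t^{t+1}\cD+C(1+E^*)^{1/2}.\label{hyp}
\end{equation}

\textbf{Step 3.} Suppose that $E_j(t+1)\ge E_j(t)-1$. By \eqref{Ej2}, both $\int_t^{t+1}\cD$ and the oscillation of $E_j$ on $[t,t+1]$ are at most $C(\Psi_j(E^*)+C_\delta)$. Then \eqref{hyp} implies
\begin{equation}
E^*\le C(1+\e^2E^*)^{3/5}\big(\Psi_j(E^*)+C_\delta\big).\label{alt}
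\end{equation}
Take $j=1$. Fix $\delta$ and then $\eta_1$ so small that \eqref{alt} and $\e^2E^*\le\eta_1$ force $E^*\le C$. If $\e^2E(t)$ is below a small multiple of $\eta_1$, then \eqref{Ej2} and Gronwall's lemma give $E^*\le C(1+E(t))\le\eta_1\e^{-2}$. Thus $E_1(t+1)\le\max\{E_1(t)-1,C\}$. Iteration proves the lemma whenever $\e^2E(0)\le\eta_2$, for a fixed $\eta_2>0$.

If $\e^2E(0)>\eta_2$, take $j=0$ and a new $\delta$. Since $\frac35+\frac16<1$, \eqref{alt} forces $\e^2E^*\le C\delta\le\eta_2$. As $E_0\ge-C$, this happens within $C(1+E(0))$ unit steps. Until then, \eqref{Ej2} gives $E\le C(E(0)+\e^{-2})\le CE(0)$. The first case now applies.
\end{proof}

From now on $\Theta_b$ is fixed, with $\delta$ small. We turn to the limit system and write $K=\|v\|_{W^{1,5}}+\|\Theta\|_{W^{1,5}}$.

\begin{lemma}\label{lim}
There are $\beta_0,c_1>0$ such that, for $\beta$ as in Theorem \ref{main}, there exist a number $R_1$ and a continuous polynomial $\cW$ of degree at most two in $(v^\circ,\Theta)\in H^1$ with the following properties.

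(i) If $\|X_0\|_{\mathbb Y^0}\le R$ and $\cW(X_0)\le4$, then \eqref{ob} has a unique global strong solution, and $\cW'\le c(1-\cW)$. The quantity
\[
\|X(t)\|_{\mathbb Y^0}+\|X_t(t)\|+\|\nabla\Pi(t)\|+\|(v_t,\Theta_t)\|_{L^2(t,t+1;H^1)}
\]
is at most $\cQ(R)$ for $t\ge0$, and at most $R_1$ for $t\ge\cQ(R)$.

(ii) Let $(v,\Theta)\in L^\infty(\mathbb R;L^2)\cap L^2_{\rm loc}(\mathbb R;H^1)$ solve \eqref{ob}, with $\beta\|\nabla v\|\le c_1$ if $n=3$. Then it is strong, $\cW\le1$, and $\|X\|_{\mathbb Y^0}\le R_1$.
\end{lemma}
\begin{proof}
Test \eqref{ob} by $v$ and by $\tau=\Theta-\Theta_b$. The terms $\pm\alpha(\tau\nabla G,v)$ cancel, and $c_p|(v\cdot\nabla\Theta_b,\tau)|\le C\delta\|\nabla v\|\|\tau\|$. Hence $W_0=\beta\|v\|^2+(M\tau,\tau)$ satisfies $W_0'+c(\|v\|_1^2+\|\tau\|_1^2)\le C$, uniformly in $\beta$.

For $n=2$, set $\cW\equiv1$. For $n=3$, consider the velocity equation with a general force $f$ and test it by the Stokes operator applied to $v$. The nonlinear term is at most $C\beta\|\nabla v\|\|v\|_2^2$, so
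\begin{equation}
\beta\frac d{dt}\|\nabla v\|^2+c\|v\|_2^2\le C\|f\|^2\qquad\text{as long as }\beta\|\nabla v\|\le c_1 .\label{small}
\end{equation}
Here $\|f\|^2\le C(1+W_0)$. Under this condition, a multiple $\cW$ of $W_0+\eta\beta\|\nabla v\|^2$, with $\eta$ small, satisfies $\cW'\le c(1-\cW)$. All these constants are independent of $\beta\le1$. If $\cW\le5$, then $\beta\|\nabla v\|\le C\sqrt\beta\le c_1$ for $\beta\le\beta_0$. So the condition persists.

In both cases $v$ is now bounded in $H^1$, by the usual enstrophy estimate if $n=2$. The remaining steps are those of the classical theory \cite{FMT,T}, with the scalar product $(M\cdot,\cdot)$ for the temperature. One tests the second equation by $\Theta_t$ and the time derivative of \eqref{ob} by $(v_t,\Theta_t)$, and then uses the uniform Gronwall lemma and elliptic regularity. In (ii), the solution is in a uniqueness class, so it is strong. We let the initial time tend to $-\infty$.
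\end{proof}

For a strong solution with $\e>0$, put $D=\partial_t+v\cdot\nabla$, $\tilde\bS=\mu(T)A(v)$ and $\cL v=-\bar\mu\dv A(v)$. The system reads
\begin{align}
&\xi_t+\dv(\xi v)+\e^{-1}\dv v=0,\label{s1}\\
&r\tilde e_\theta D\Theta+\e^{-1}T\tilde p_\theta\dv v=\dv(\tilde\kappa\nabla\Theta)+\e\tilde\bS:\nabla v,\label{s2}\\
&\cL v+\e^{-1}\bar p_\rho\nabla\zeta=F:=-\beta rDv+\xi\nabla G-\nabla\Phi+\dv\big((\tilde\mu-\bar\mu)A(v)\big),\label{s3}
\end{align}
where $\Phi=\e^{-2}(\tilde p-\bar p-\e\bar p_\rho\xi-\e\bar p_\theta\Theta)$ is a smooth function of $(\e,\xi,\Theta)$. Invert $\cL$ with Dirichlet conditions and define
\[
\cK=-\bar p_\rho\dv\cL^{-1}\nabla,\qquad\cP\phi=\phi_t+\dv(\phi v)+\e^{-2}\cK\phi .
\]
Then $\dv v=\e^{-1}\cK\zeta+\dv\cL^{-1}F$, and \eqref{s1} takes the two forms
\begin{equation}
\cP\xi=\e^{-2}\cK\xi^0-\e^{-1}\dv\cL^{-1}F,\qquad\cP\zeta=-\xi^0_t-\dv(\xi^0v)-\e^{-1}\dv\cL^{-1}F .\label{P}
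\end{equation}
The next lemma is a global form of the tangential estimates used in \cite{VZ}.

\begin{lemma}\label{cos}
We have $(\cK\phi,\phi)\ge c\|\phi\|^2$ on $\dot H^0$. On $\dot H^2$ there is an equivalent scalar product $[\phi,\psi]=\sum_i(D_i\phi,D_i\psi)$ such that $[\cK\phi,\phi]\ge c\|\phi\|_2^2$. The $D_i$ are scalar differential operators of order at most two with smooth coefficients.
\end{lemma}
\begin{proof}
The first claim is Ne\v cas' inequality, since $(\cK\phi,\phi)\simeq\|\nabla\phi\|_{H^{-1}}^2$. Let $y=-\bar p_\rho\cL^{-1}\nabla\phi\in H^3\cap H^1_0$, so that $\cK\phi=\dv y$. The divergence of the equation for $y$ gives $\Delta\cK\phi=c_2\Delta\phi$ with $c_2>0$.

Let $\psi_0$ be a smooth defining function of $\Omega$. The fields $\partial_i\psi_0\partial_j-\partial_j\psi_0\partial_i$ are divergence free, and at the boundary they span the tangent space. Let $\Gamma$ be a product of two of them. Then $\Gamma y\in H^1_0$ and $\av{\Gamma\phi}=0$. Commuting $\Gamma$ through the equation for $y$ gives $\|\cL\Gamma y+\bar p_\rho\nabla\Gamma\phi\|_{H^{-1}}\le C\|\phi\|_1$. Hence $\|\Gamma\cK\phi-\cK\Gamma\phi\|\le C\|\phi\|_1$.

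Take for the $D_i$ the operator $\Delta$, all the $\Gamma$, and a constant $C_0$. Then
\[
[\cK\phi,\phi]\ge c\Big(\|\Delta\phi\|^2+\sum\|\Gamma\phi\|^2+C_0^2\|\phi\|^2\Big)-C\|\phi\|_1^2 .
\]
The operator $\Delta$ is elliptic, and at the boundary the symbols of $\Delta$ and the $\Gamma$ have no common nonzero complex root. So Aronszajn's coercivity theorem \cite[Section 11]{A} gives $\|\phi\|_2\le C(\|\Delta\phi\|+\sum\|\Gamma\phi\|+\|\phi\|)$. We conclude by interpolation, taking $C_0$ large.
\end{proof}

We call a strong solution \emph{$\Lambda$-bounded} on $I=[0,L]$ if
\[
L+\sup_I\Y X+\|(v_t,\Theta_t)\|_{L^2(I;H^1)}\le\Lambda .
\]
In the rest of this section $X$ is such a solution and $\e$ is small depending on $\Lambda$. Constants without the subscript $\Lambda$ do not depend on $\Lambda$.

\begin{lemma}\label{reg}
The solution operator of $\cP\phi=0$ from time $t'$ to time $t\geq t'$ has norm at most $Ce^{-c(t-t')/\e^2}$ on $\dot H^k$, for $0\le k\le2$. Moreover,
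\begin{equation}
\sup_I\|X_t\|+\e\|(v,\Theta)\|_{L^2(I;H^3)}\le C_\Lambda,\qquad\int_I\big(|\dv v|_\infty+|DT|_\infty\big)dt\le C_\Lambda\e^{1/14}.\label{r1}
\end{equation}
\end{lemma}
\begin{proof}
The bound on $X_t$ is read off \eqref{s1}--\eqref{s3}. Recall that $H^2$ multiplies $H^k$ for $0\le k\le2$. We apply elliptic regularity to \eqref{s2} and \eqref{s3}, and absorb the top-order terms whose coefficients are $O(\e)$. This gives
\begin{equation}
\|F\|_1\le C\|v_t\|_1+C_\Lambda,\qquad\|(v,\Theta)\|_3\le C\|(v_t,\Theta_t)\|_1+C_\Lambda\e^{-1},\label{r2}
\end{equation}
and hence the first part of \eqref{r1}.

Let $\cP\phi=0$. The commutator of $D_i$ with $v\cdot\nabla$ maps $H^2$ into $L^2$ with norm at most $C\|v\|_3$, and $v$ vanishes on $\partial\Omega$. By Lemma \ref{cos},
\[
\frac d{dt}[\phi,\phi]+c\e^{-2}[\phi,\phi]\le C\|v\|_3[\phi,\phi],
\]
and the same holds for $\|\phi\|^2$. By \eqref{r2}, $\int_{t'}^t\|v\|_3\le1+C_\Lambda(t-t')/\e$. Gronwall's lemma and interpolation prove the first assertion.

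Next let $y=\tilde\kappa T_t\in C(I;L^2)\cap L^2(I;H^1_0)$ and $a=r\tilde e_\theta/\tilde\kappa$. Differentiating \eqref{s2} in time gives
\[
ay_t-\Delta y=-a_ty+\partial_t\big(\e^2\tilde\bS:\nabla v-T\tilde p_\theta\dv v-r\tilde e_\theta v\cdot\nabla T\big).
\]
The derivatives $r_t,T_t,v_t$ are bounded in $L^2(I;H^1)$, and $\e\nabla v$ is bounded in $L^2(I;L^\infty)$. So the right side is bounded by $C_\Lambda$ in $L^1(I;L^2)$. For the homogeneous equation starting at $t'$, testing by $y$ and by $(t-t')y_t$ gives
\[
\int_{t'}^L\big(\|y\|_1^2+(t-t')\|y\|_2^2\big)dt\le C_\Lambda\|y(t')\|^2 .
\]
As $(t-t')^{-3/8}$ is square integrable, this controls the norm of $L^1(t',L;H^{7/4})$. Duhamel's formula now bounds $y$, and hence $T_t$, in $L^1(I;H^{7/4})$.

It follows from \eqref{P} and \eqref{r2} that $\e\cP\zeta$ is bounded in the same space. By the first assertion so is $\zeta/\e$, and therefore so is $\dv v$. Since $\|\dv v\|+\|T_t\|\le C_\Lambda\e$, interpolation bounds both functions by $C_\Lambda\e^{1/14}$ in $L^1(I;H^{13/8})\subset L^1(I;L^\infty)$. Finally, $|v\cdot\nabla T|_\infty\le C_\Lambda\e\|\Theta\|_3^{1/2}$ by Agmon's inequality.
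\end{proof}

Now let $U$ be a weak solution with $E\le\Lambda$ on $I$. Put $w=u-v$, $\cE=\cE(U|X)$ and
\begin{align*}
\fd&=\frac T\theta\bS:\nabla u-\bS:\nabla v-\tilde\bS:\nabla u+\frac\theta T\tilde\bS:\nabla v,\\
\cD&=\|\nabla w\|^2+\e^{-2}\|\nabla Y\|^2+|\fd|_1,\\
\mathcal I&=-\beta(w\cdot\nabla v,w)-\e^{-1}\int\rho(s-\tilde s)\,w\cdot\nabla\Theta .
\end{align*}
The letter $\omega$ denotes nonnegative functions of time with $\int_I\omega\le C_\Lambda\e^{1/14}$. The following lemma adds damping of the density to the relative energy inequality of \cite{CF}. Correctors of this type are used near equilibria, for instance in \cite{FLS}.

\begin{lemma}\label{rel}
There are $c_0>0$, independent of $\Lambda$, and a function $\cF$ with $\frac12\cE\le\cF\le2\cE$ such that
\begin{equation}
\cF'+c_0(\cF+\cD)+\e^{-2}\fm(\chi)\le\mathcal I+\omega\cF .\label{F}
\end{equation}
Moreover,
\begin{equation}
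\sup_I\cE+\int_I\cD+\e^{-2}\int_I\fm(\chi)\le\cQ\big(L+\sup_IK\big)\,\cE(0).\label{lip}
\end{equation}
\end{lemma}
\begin{proof}
We have $\cE\le C_\Lambda$ and $|\rho|_{5/3}\le C$. With $\fh=\int h$, \eqref{H1} and H\"older's inequality give
\begin{equation}
|\vr|_{5/3}^2\le C\fh\le C\e^2\cE,\qquad|\sqrt\rho-1|_3\le C_\Lambda\e^{2/3},\qquad\cE\le C(\cD+\e^{-2}\fh).\label{el}
\end{equation}

\textbf{Step 1.} We use $T$ in \eqref{bal}, test \eqref{n2} by $v$, and test \eqref{n1} by $\frac\beta2|v|^2-\e^{-2}(\tilde e-T\tilde s+\tilde p/r)$. These functions are admissible by density. Note that $d(\tilde e-T\tilde s+\tilde p/r)=-\tilde s\,dT+r^{-1}d\tilde p$. After inserting the momentum equation of $X$, we get
\begin{align*}
\cE'+\e^{-2}\Big(\int T\sigma+\fm(\chi)\Big)\le{}&\mathcal I-\beta\int(\rho-1)(w\cdot\nabla v)\cdot w+\int\Big(\bS:\nabla v-\frac\rho rw\cdot\dv\tilde\bS\Big)\\
&+\e^{-2}\int\big(\kappa\nabla\log\theta\cdot\nabla T-\mathcal R\big),
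\end{align*}
where $\mathcal R=\rho(s-\tilde s)DT+(p-\tilde p)\dv v+r^{-1}\vr D\tilde p$. In the expansion of $\mathcal R$, the coefficient of $\vr$ vanishes, because $Dr=-r\dv v$ and $r^2\tilde s_\rho=-\tilde p_\theta$. The coefficient of $\vt$ is given by \eqref{s2}. Thus
\[
\mathcal R=N_sDT+N_p\dv v+\frac\vt T\big(\dv(\tilde\kappa\nabla T)+\e^2\tilde\bS:\nabla v\big).
\]
Integration by parts leads to
\begin{multline}
\cE'+\int\fd+\e^{-2}\int\big(T\kappa|\nabla\ell|^2+(T\kappa-\theta\tilde\kappa)\nabla\log T\cdot\nabla\ell\big)+\e^{-2}\fm(\chi)\\
\le\mathcal I-\beta\int(\rho-1)(w\cdot\nabla v)\cdot w-\int\frac\vr rw\cdot\dv\tilde\bS-\e^{-2}\int(N_sDT+N_p\dv v).\label{re}
\end{multline}
We claim that $\fd\ge c|A(w)|^2-C\vt^2|\nabla v|^2$. If $\theta\le\frac14$, this is Young's inequality, since $|\vt|\ge\frac14$. If $\theta\ge\frac14$, it follows from (H3) and the identity
\[
2\fd=\frac{T\mu}\theta|A(w)|^2+\Big(\frac{2T\mu}\theta-\mu-\tilde\mu\Big)A(w):A(v)+\vt\Big(\frac{\tilde\mu}T-\frac\mu\theta\Big)|A(v)|^2 .
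\]
By \eqref{H3}, $\int\vt^2|\nabla v|^2\le C_\Lambda\|\nabla Y\|^2$, and the mixed heat term has integral at most $C|\nabla T|_3\|\nabla Y\|^2$. So the two integrals on the left of \eqref{re} add up to at least $c\cD$.

On the right, write $\rho-1=(\sqrt\rho-1)(\sqrt\rho+1)$. By \eqref{el}, the first integral is at most
\[
C_\Lambda\e^{2/3}\big(|\nabla v|_\infty\cE^{1/2}\cD^{1/2}+\cD\big),\qquad\text{where }|\nabla v|_\infty^2\le C_\Lambda\|v\|_3 .
\]
The second is at most $C|\vr|_{5/3}|w|_6|\dv\tilde\bS|_5\le C_\L\Lambda\e\|v\|_3^{9/10}\cE^{1/2}\cD^{1/2}$. The last term is at most $C(|DT|_\infty+|\dv v|_\infty)\cE$. In view of \eqref{r1},
\begin{equation}
\cE'+c\cD+\e^{-2}\fm(\chi)\le\mathcal I+\omega\cE .\label{re2}
\end{equation}

\textbf{Step 2.} Let $b=(\rho-r)/(\rho+r)$, $\varphi=\cB b$ and $\mathcal C=\beta\int\rho w\cdot\varphi$. The bounds \eqref{phi} hold again, so $|\mathcal C|\le C\e\cE$. The chain rule of \cite{DL}, applied to the bounded functions $(1+\rho)^{-1}$ and $r$, gives
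\[
b_t=\big[b\dv v-\dv(bv)\big]+\big[b\dv w-\dv(bw)-\tfrac12(1-b^2)(\dv w+w\cdot\nabla\log r)\big].
\]
Accordingly $\varphi_t+u\cdot\nabla\varphi=\psi_1+\psi_2$, where $\psi_1$ is the sum of $v\cdot\nabla\varphi$ and $\cB$ of the first bracket, and
\[
\|\psi_1\|\le C_\Lambda\fh^{1/2},\qquad|\psi_1|_5\le C_\Lambda,\qquad|\psi_2|_5\le C\|\nabla w\| .
\]
We test by $\varphi$ the difference of the momentum equations,
\[
\beta\big[(\rho w)_t+\dv(\rho w\otimes u)\big]+\e^{-2}\nabla(p-\tilde p)=\dv(\bS-\tilde\bS)+\vr(\e^{-1}\nabla G-\beta Dv)-\beta\rho w\cdot\nabla v .
\]
Pointwise, $(p(\rho,T)-\tilde p)b\ge ch$. Since $\av\vr=0$, we also have $|\int(p(\rho,T)-\tilde p)|\le C\fh+C_\Lambda\e\fh^{1/2}$. Together with $|\av b|\le C\fh^{1/2}$ and \eqref{th}, this yields
\[
\e^{-2}\int(p-\tilde p)\dv\varphi\ge c\e^{-2}\fh-C\cD .
\]
For the remaining terms we use $\rho=r+\vr$ and
\begin{equation}
|\bS-\tilde\bS-\tilde\mu A(w)|\le C|\vt|(|\nabla w|+|\nabla v|).\label{dS}
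\end{equation}
We find
\begin{gather*}
\int\rho|w||\psi_2|\le C\cD,\qquad\int\rho|w|(|\psi_1|+|\nabla v||\varphi|)\le C_\Lambda(\fh\cD)^{1/2},\\
\int|\bS-\tilde\bS||\nabla\varphi|\le C_\Lambda(\fh\cD)^{1/2}+C\e\cD,\\
\int|\vr||\e^{-1}\nabla G-\beta Dv||\varphi|\le C_\Lambda(\e^{-1}+\|v_t\|_1)\fh .
\end{gather*}
Hence $\mathcal C'\ge c\e^{-2}\fh-C\cD-\omega\cE$. By \eqref{el} and \eqref{re2}, $\cF=\cE-\eta\mathcal C$ satisfies \eqref{F} for a small fixed $\eta$.

\textbf{Step 3.} By \eqref{el}, $\|w\|\le C\cE^{1/2}+o(1)\cD^{1/2}$ as $\e\to0$. Interpolate $|\vt^3|_{4/3}\le C(\e^2\cE)^{3/4}$ with $\|\vt^3\|\le C\e\cD^{1/2}$. Then \eqref{H2} gives
\begin{equation}
\e^{-1}|\rho(s-\tilde s)|_{5/3}\le C\cE^{1/2}+o(1)\cD^{1/2}.\label{ent}
\end{equation}
Consequently $|\mathcal I|\le\frac{c_0}2\cD+CK^2\cE$, and \eqref{lip} follows from Gronwall's lemma.
\end{proof}

We end the section with an initial layer estimate whose right side does not contain $\Lambda$.

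\begin{corollary}\label{boot}
Let $R_2=L+\|X_t(0)\|+\sup_IK$. Then, for $t\in I$,
\[
\Y{X(t)}\le Ce^{-ct/\e^2}\Y{X(0)}+\cQ(R_2),\qquad\|(v_t,\Theta_t)\|_{L^2(I;H^1)}\le\cQ(R_2).
\]
\end{corollary}
\begin{proof}
Apply \eqref{lip} to $U=X(\cdot+t')$, divide by $t'^2$, and let $t'\to0$. This gives the second inequality and $\sup_I\|X_t\|\le\cQ(R_2)$.

Since $\|\zeta\|_1+|\zeta|_\infty\le C_\Lambda\sqrt\e\le1$, we have $\|\xi\|_1+|\xi|_\infty\le\cQ(R_2)$. Now \eqref{s1}, \eqref{s2} and the definition of $F$ successively bound $\e^{-1}\|\dv v\|$, $\|\Theta\|_2$ and $\|F\|$ by $\cQ(R_2)$.

Finally, apply Duhamel's formula to \eqref{P}. The kernel $e^{-ct/\e^2}$ has norm $O(\e^2)$ in $L^1$ and $O(\e)$ in $L^2$. With \eqref{r2}, we get
\begin{align*}
\e^{-1}\|\zeta(t)\|_1&\le Ce^{-ct/\e^2}\e^{-1}\|\zeta(0)\|_1+C\|\Theta_t\|_{L^2(I;H^1)}+C\sup_I\|F\|+C_\Lambda\e,\\
\|\xi(t)\|_2&\le Ce^{-ct/\e^2}\|\xi(0)\|_2+C\sup_I\|\xi^0\|_2+C\|v_t\|_{L^2(I;H^1)}+C_\Lambda\e .
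\end{align*}
The bound on $\|v\|_2$ follows from \eqref{s3}.
\end{proof}

\section{The dissipative dynamical system}
\subsection{Well-posedness}
Let $a=\e^{-1}\dv v$ and $\Pi=\e^{-1}\bar p_\rho\zeta+\Phi$. For a $\Lambda$-bounded solution, these functions are bounded in $L^\infty(I;L^2)$, and in that space
\begin{equation}
\begin{gathered}
D\xi+a=O(\e),\qquad c_vD\Theta+\bar p_\theta a-\bar\kappa\Delta\Theta=O(\e),\\
\beta Dv+\cL v+\nabla\Pi-\xi\nabla G=O(\e).
\end{gathered}\label{app}
\end{equation}
Observe that $c_v\Theta-\bar p_\theta\xi^0=M\Theta-\alpha G$, and that $(\xi^0+\alpha\Theta)\nabla G$ is a gradient. So, by the Arzel\`a--Ascoli theorem, $\Lambda$-bounded solutions with $\e_k\to0$ have a subsequence such that $(v_k,\Theta_k)$ converges in $C(I;W^{1,5})$ to a strong solution of \eqref{ob}.

\begin{proposition}\label{wp}
For all $R,L>0$ there is $\Lambda$ with the following property for small $\e$. Every state with $\Y{X_0}\le R$ and $\cW(X_0)\le4$ is the initial value of a unique $\Lambda$-bounded strong solution on $[0,L]$.
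\end{proposition}
\begin{proof}
For fixed small $\e$, a strong solution exists for a time that depends only on $\e$ and on the $H^2$ norm of the data. This is the local theory of \cite{VZ}. We recall why it covers our coefficients. The heat and Lam\'e operators have maximal regularity in $L^2(H^3)\cap H^1(H^1)\cap H^2(H^{-1})$, for data in $H^2$ with the right trace and forces in $L^2(H^1)\cap H^1(H^{-1})$. For $v$ in this class, \eqref{s1} gives $\xi\in C(H^2)\cap C^1(H^1)$. Each remaining term of \eqref{s2}--\eqref{s3} is either of lower order, and so small for short times, or has a coefficient that is $O(\e)$ in $H^2$. Schauder's theorem applies. Uniqueness follows from \eqref{lip}.

By Lemma \ref{lim}, $K\le K_R$ along the solutions of \eqref{ob} with such data. Also $\|X_t(0)\|\le\cQ(R)$. Choose $\Lambda$ so large that the conclusion of Corollary \ref{boot}, when $K\le K_R+1$, makes the solution $\frac\Lambda2$-bounded.

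Suppose that there are $\e_k\to0$ and solutions whose maximal intervals of $\Lambda$-boundedness are $[0,L_k]$, with $L_k<L$. Extend them as constants after $L_k$. The compactness just noted gives $K\le K_R+1$ on $[0,L_k]$ along a subsequence. These solutions are then $\frac\Lambda2$-bounded, which contradicts maximality.
\end{proof}

\subsection{Decoupling of sound waves}
The following lemma is the argument of \cite{LM}. Let $V$ be the space of solenoidal fields in $H^1_0$.

\begin{lemma}\label{lm}
Let $\e_k\to0$ and $z_k\rightharpoonup z$ in $L^2(I;H^1_0)$. Let $\pi_k,m_k$ be bounded in $L^\infty(I;L^1)$, with $m_k-z_k\to0$ in $L^2(I;L^1)$. Suppose that, for some $c_3>0$, both
\[
\partial_t\pi_k+\e_k^{-1}\dv m_k\qquad\text{and}\qquad\partial_tm_k+c_3\e_k^{-1}\nabla\pi_k
\]
have the form $f_k+\dv f_k'$, with $f_k,f_k'$ bounded in $L^1(I\times\Omega')$ for every $\Omega'\Subset\Omega$. In the first expression $f_k$ may be a measure. Then $\dv z=0$ and
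\[
\int_I(z_k\cdot\nabla\psi,z_k)\,dt\to\int_I(z\cdot\nabla\psi,z)\,dt\qquad\text{for all }\psi\in C(I;V).
\]
\end{lemma}
\begin{proof}
The first equation gives $\dv z=0$. By density, we may assume that $\psi$ is smooth and compactly supported in space. Let $m,\pi$ be the spatial mollifications of $m_k,\pi_k$ at scale $\delta$. Then $\|m-z_k\|_{L^2(I\times\Omega)}\le C\delta+o(1)$, so it suffices to pass to the limit with $m$ for fixed $\delta$. We have
\[
(m\cdot\nabla\psi,m)=-(\operatorname{curl}m\times m+m\dv m,\psi).
\]
The second equation makes $\operatorname{curl}m$ compact in $L^2$ on the support of $\psi$, so the first term converges. For the second term,
\[
m\dv m=-\e_k\partial_t(\pi m)-\tfrac{c_3}2\nabla\pi^2+O(\e_k)
\]
in the sense of measures. Its contribution tends to zero, as required by $\dv z=0$.
\end{proof}

Let $(e_j,g_j)$ be smooth pairs with compact support and $\dv e_j=0$. We choose them to be an orthonormal basis of the $L^2$ closure of $V\times L^2$, for the scalar product $\beta(e,e')+(Mg,g')$. Define
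\[
\lambda_j(U)=\beta(\rho u,e_j)+\e^{-1}(\rho(s-\bar s),g_j).
\]

\begin{proposition}\label{dec}
Let $\e_k\to0$. On $I=[0,L]$, let $U_k$ be weak solutions with $E\le\Lambda$, and let $X_k$ be $\Lambda$-bounded strong solutions converging to a solution $(v,\Theta)$ of \eqref{ob}. Let $d_k>0$ be bounded and $\cE(U_k(0)|X_k(0))\le d_k^2$. Along a subsequence, $w/d_k$ and $\vt/(\e_kd_k)$ converge weakly in $L^2(I\times\Omega)$ to some $z,\tau\in L^2(I;H^1_0)$, and
\begin{equation}
\limsup_{k\to\infty}\frac{\cE(U_k(L)|X_k(L))}{d_k^2}\le4e^{-c_0L}+C\int_0^Le^{-c_0(L-t)}K\|z\|_1(\|z\|_1+\|\tau\|)\,dt .\label{key}
\end{equation}
If moreover $d_k\to0$ and $\lambda_j(U_k(0))-\lambda_j(X_k(0))=o(d_k)$ for every $j$, then $z=0$.
\end{proposition}
\begin{proof}
We omit the index on the right sides and set
\begin{gather*}
z_k=\frac wd,\qquad m_k=\frac{\rho u-rv}d,\qquad a_k=\frac\vr{\e d},\qquad\tau_k=\frac\vt{\e d},\\
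Y_k=\frac Y{(1+q/2)\e d},\qquad p_k=\frac{p-\tilde p}{\e d},\qquad\Sigma_k=\frac{\rho(s-\bar s)-r(\tilde s-\bar s)}{\e d}.
\end{gather*}
By \eqref{lip}, $z_k$ and $Y_k$ are bounded in $L^2(H^1_0)$. The functions $a_k,\tau_k,\Sigma_k$ are bounded in $L^\infty(L^{4/3})$, and $m_k$ in $L^\infty(L^1)$. By \eqref{ent}, $\Sigma_k$ is also bounded in $L^2(L^{5/3})$. Further, $m_k-z_k\to0$ in $L^2(L^1)$. Since $|Y-(1+q/2)\vt/T|\le CY^2$, we have $Y_k-\tau_k\to0$ in $L^1(L^1)$. By \eqref{H1}, in $L^\infty(L^1)$,
\begin{equation}
\Sigma_k=c_v\tau_k-\bar p_\theta a_k+O(\e),\qquad p_k=\bar p_\rho a_k+\bar p_\theta\tau_k+O(\e).\label{linr}
\end{equation}
We claim that the differences of the three equations take the form
\begin{align}
&\e\partial_ta_k+\dv m_k=0,\label{d1}\\
&\beta\partial_tm_k+\e^{-1}\nabla p_k=a_k\nabla G\nonumber\\
&\qquad+\dv\big(\bar\mu A(z_k)-\beta(z_k\otimes v+v\otimes z_k+d_kz_k\otimes z_k)+o(1)\big),\label{d2}\\
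&\partial_t\Sigma_k=\dv\big(\bar\kappa\nabla Y_k-\Sigma_ku_k-(M\Theta-\alpha G)z_k+o(1)\big)+o(1).\label{d3}
\end{align}
The errors under the divergence tend to zero in $L^1(I\times\Omega)$. The last error tends to zero as a measure on each $I\times\Omega'$ with $\Omega'\Subset\Omega$.

Equation \eqref{d2} follows from \eqref{el} and \eqref{dS}. For \eqref{d3}, write $\nabla\log\theta=\nabla\ell+\nabla\log T$. Then \eqref{H3} gives
\begin{align*}
\big|\kappa\nabla\log\theta-\tilde\kappa\nabla\log T-\bar\kappa(1+q/2)^{-1}\nabla Y\big|_1&\le C_\Lambda\e^2(\cD+\cD^{1/2}),\\
\big|\kappa|\nabla\log\theta|^2-\tilde\kappa|\nabla\log T|^2\big|_1&\le C_\Lambda\e^2(\cD+\cD^{1/2}).
\end{align*}
The difference of the viscous entropy productions obeys the same bound, because
\[
\frac T\theta\bS:\nabla u-\tilde\bS:\nabla v=\fd+(\bS-\tilde\bS):\nabla v+\tilde\bS:\Big(\nabla w-\frac\vt T\nabla v\Big).
\]
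Finally, $\int_I\fm(\chi)\le C_\Lambda\e^2d^2$. After integration in time and division by $\e d$, all these quantities are $O(\e)$. This proves the claim.

By \eqref{d3}, $(\Sigma_k,g)$ converges uniformly on $I$ for each $g\in C_c^\infty(\Omega)$, along a subsequence. As $L^{4/3}$ is compact in $H^{-1}$, it follows that $\Sigma_k\to\Sigma$ in $L^2(H^{-1})$. Hence $\Sigma_kz_k\to\Sigma z$ in distributions. These products are bounded in $L^1(L^{5/4})\cap L^2(L^1)$, so they converge against all functions in $C(I;L^5)$.

Multiplying \eqref{d2} by $\e$ shows that $\nabla p_k\to0$ in distributions. Since $\av{a_k}=0$, \eqref{linr} yields
\[
a_k\rightharpoonup-\alpha(\tau-\av\tau),\qquad\Sigma=M\tau .
\]
Let $c_4=\bar p_\rho+\bar p_\theta^2/c_v$ and $\pi_k=a_k+\bar p_\theta\Sigma_k/(c_vc_4)$. By \eqref{linr}, $p_k=c_4\pi_k+O(\e)$. So \eqref{d1}--\eqref{d3} verify the hypotheses of Lemma \ref{lm}. Consequently, against continuous functions of time,
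\[
d_k^{-2}\mathcal I\to-\beta(z\cdot\nabla v,z)-(M\tau,z\cdot\nabla\Theta).
\]
Multiply \eqref{F} by $d_k^{-2}e^{-c_0(L-t)}$ and integrate. This gives \eqref{key}.

If $d_k\to0$, the limit of \eqref{d2}--\eqref{d3} is the linearization of \eqref{ob} at $(v,\Theta)$, with unknown $(z,\tau)$. The functions $\beta(m_k,e_j)+(\Sigma_k,g_j)$ converge uniformly on $I$. So the last hypothesis says that $(z,\tau)$ vanishes at $t=0$. Its time derivative lies in the dual of $L^2(I;V\times H^1_0)$, and the energy estimate gives $(z,\tau)=0$.
\end{proof}

\subsection{Absorbing sets}
\begin{proposition}\label{abss}
There is $R_*\ge R_1$ with the following property. Given $R$, let $L$ be large and then $\e\ge0$ small. If $\Y{X_0}\le R$ and $\cW(X_0)\le3$, then $\cW\le4$ on $[0,L]$ and
\[
\Y{S_\e(L)X_0}\le R_*,\qquad\cW(S_\e(L)X_0)\le2 .
\]
\end{proposition}
\begin{proof}
For $\e=0$ this is Lemma \ref{lim}. So consider any $\e_k\to0$ and solutions $X_k$ with such data. We may assume that they converge to a solution $(v,\Theta)$ of \eqref{ob}. This settles the assertions on $\cW$.

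Choose $t_k\to0$ so fast that $t_k^{-1}(X_k(\cdot+t_k)-X_k)-\partial_tX_k\to0$ in $C([0,L-1];L^2)$. Apply Proposition \ref{dec} on $[0,L-1]$ with $U_k=X_k(\cdot+t_k)$ and $d_k=\cQ(R)t_k$. Then $(z,\tau)=(v_t,\Theta_t)/\cQ(R)$, and so
\[
\limsup_k\|\partial_tX_k(L-1)\|^2\le\cQ(R)e^{-c_0L}+C\int_0^{L-1}e^{-c_0(L-t)}K\|(v_t,\Theta_t)\|_1^2\,dt .
\]
By Lemma \ref{lim}, for large $L$ the right side is bounded independently of $R$, and so is $K$ on $[L-1,L]$. Corollary \ref{boot} on $[L-1,L]$ now bounds $\limsup_k\|X_k(L)\|_{\mathbb Y^{\e_k}}$ independently of $R$ and $L$.
\end{proof}

We define the compact subsets of $\bX$
\begin{equation}
B_\e=\{\Y X\le R_*+1,\ \cW\le3\},\qquad B_\e^-=\{\Y X\le R_*,\ \cW\le2\}.\label{B}
\end{equation}
They increase with $\e$. Let $\eta_0>0$ be a small number depending only on the data. It is restricted in Proposition \ref{att} and Lemma \ref{cov}. Fix $t^*$ so large that $4e^{-c_0t^*}<\eta_0$ and, for small $\e$,
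\[
S_\e(t^*)B_\e\subset B_\e^- .
\]
The solutions starting in $B_\e$ are then global. Fix $\Lambda_1\ge R_0$ such that they are $\Lambda_1$-bounded on $[0,t^*]$ and have $E\le\Lambda_1$. The set $\mathcal V_\e=\bigcup_{0\le t\le t^*}S_\e(t)B_\e$ is compact and positively invariant.

\subsection{Attracting sets}
\begin{lemma}\label{sq}
There is $N$ with the following property for small $\e$. Let $U$ be a weak solution with $E\le\Lambda_1$, and let $X\in B_\e$ satisfy $\cE(U(0)|X)\le1/N$. Then
\[
\cE(U(t^*)|S_\e(t^*)X)\le\eta_0\,\cE(U(0)|X)+N\sum_{j\le N}|\lambda_j(U(0))-\lambda_j(X)|^2 .
\]
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $N=k$ and $\e_k\to0$. Put $d_k^2=\cE(U_k(0)|X_k)\le1/k$. By \eqref{lip}, $d_k>0$ and the sum is at most $Cd_k^2/k$. Proposition \ref{dec} gives $z=0$, and then \eqref{key} contradicts $4e^{-c_0t^*}<\eta_0$.
\end{proof}

\begin{lemma}\label{near}
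For every $\delta>0$ there is $L_\delta$ with the following property for small $\e$. If $U$ is a weak solution with $E\le R_0$ on $[0,L_\delta]$, then $\cE(U(t)|X)\le\delta$ for some $t\le L_\delta$ and some $X\in B_\e^-$.
\end{lemma}
\begin{proof}
Otherwise there are $\e_k\to0$ and weak solutions $U_k$ on $[-k,k]$ such that $E\le R_0$ and $\cE(U_k(t)|X)>\delta$ for all $t$ and all $X\in B^-_{\e_k}$.

\textbf{Step 1.} By \eqref{Ej}, the quantities $\cD$, $\e^{-2}|\sigma|_1$ and $\e^{-2}\fm(\chi)$ of Lemma \ref{absw} have bounded integrals over unit time intervals. With these bounds in place of \eqref{lip}, we repeat the derivation of \eqref{d1}--\eqref{d3} for $d_k=1$ and $(r,T,v)=(1,T_b,0)$. This triple is not a solution, so two terms are added. In \eqref{d2} there is $\e^{-1}$ times the gradient of a bounded function independent of time, which we include in $\pi_k$. In \eqref{d3} there is $\bar\kappa\Delta\Theta_b$, and the coefficient of $z_k$ is $c_v\Theta_b$. Lemma \ref{lm} and the compactness of $\Sigma_k$ handle the two nonlinear terms. Thus a subsequence of $(u_k,(\theta_k-1)/\e_k)$ converges weakly to a solution $(u,\Theta)$ of \eqref{ob} on $\mathbb R$, with $\beta\|u\|^2+\|\Theta\|^2\le CR_0$.

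\textbf{Step 2.} Let $n=3$. We show that, after time shifts, we may assume $\beta\|\nabla u\|\le c_1$. Put $\tau=\Theta-\Theta_b$ and $\Sigma=M\Theta-\alpha G$. By lower semicontinuity, \eqref{Ej} with $j=1$ gives
\begin{equation}
\int_0^t\big(\bar\mu\|\nabla u\|^2+\bar\kappa(\nabla\Theta,\nabla\tau)+(\Sigma u,\nabla\Theta_b)\big)\le C\qquad\text{for all }t>0 .\label{l1}
\end{equation}
The term $u\cdot\nabla\Theta$ lies in $L^{5/4}_{\rm loc}(\mathbb R;L^{5/4})$. The operator $M^{-1}\Delta$ differs from $c_p^{-1}\Delta$ by a multiple of the boundary integral of the normal derivative. This is a lower-order perturbation, so maximal parabolic regularity gives $\tau_t,\nabla^2\tau\in L^{5/4}_{\rm loc}(\mathbb R;L^{5/4})$. We may therefore test the temperature equation by truncations of $\tau$. Removing the truncation, we get
\[
\frac12\frac d{dt}(M\tau,\tau)+\bar\kappa(\nabla\Theta,\nabla\tau)+(\Sigma u,\nabla\Theta_b)=-(f,u),\qquad f=-\alpha\Theta\nabla G .
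\]
Thus \eqref{l1} becomes $\int_0^t(\bar\mu\|\nabla u\|^2-(f,u))\le C$.

The norm $\|f\|$ is bounded independently of $\beta\le1$. Let $u'$ solve the velocity equation of \eqref{ob} with this given force and $u'(0)=0$. By \eqref{small}, after decreasing $\beta_0$, it is global and strong, and $\|\nabla u'\|\le C_2$ with $C_2$ independent of $\beta$ and $\beta C_2\le c_1$. We add its energy identity to the last inequality and subtract the identity for $\beta\frac d{dt}(u,u')$. This gives
\[
\bar\mu\int_0^t\|\nabla(u-u')\|^2\le C+C\beta C_2\int_0^t\|\nabla(u-u')\|^2 .
\]
Decreasing $\beta_0$ once more, we find $u-u'\in L^2(0,\infty;H^1)$. So every weak limit of the shifts $u(\cdot+i)$, $i\to\infty$, has gradient bounded by $C_2$ in $L^2$. By a diagonal argument, such a limit is also the limit of $u_{k_i}(\cdot+i)$ for some $k_i\ge2i$. We replace $U_k$ by $U_{k_i}(\cdot+i)$ and apply Step 1 again.

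\textbf{Step 3.} In both dimensions, Lemma \ref{lim}(ii) now shows that $(u,\Theta)$ is strong and that its value $X_0$ at time zero lies in $B_0^-$. For each $i$, the solutions $S_{\e_k}(t)X_0$ converge to it on $[0,it^*]$. Apply Proposition \ref{dec} with constant $d_k$. Here $z=0$, because the two sequences have the same limit. Hence
\[
\limsup_k\cE\big(U_k(it^*)\,|\,S_{\e_k}(it^*)X_0\big)\le Ce^{-c_0it^*}.
\]
Since $S_{\e_k}(it^*)X_0\in B^-_{\e_k}$, a large $i$ gives a contradiction.
\end{proof}

\begin{proposition}\label{att}
For small $\e$ and every weak solution on $[0,\infty)$, there are $t_0\le\cQ(E(0))$ and $X_i\in B_\e^-$ such that $E\le R_0$ after $t_0$ and
\[
\cE(U(t_0+it^*)|X_i)\le2^{-i},\qquad i\ge0 .
\]
\end{proposition}
\begin{proof}
Let $\delta\le1$ be small depending on $N$. Lemmas \ref{absw} and \ref{near} provide $t_0$ and $X_0\in B^-_\e$ with $\cE(U(t_0)|X_0)\le\delta$. Suppose that $t\ge t_0$, $X\in B_\e^-$ and $d^2=\cE(U(t)|X)\le\delta$. It suffices to find $X'\in B_\e$ with $\cE(U(t+t^*)|S_\e(t^*)X')\le d^2/2$.

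Put $y_j=\lambda_j(U(t))-\lambda_j(X)$ and $(e,g)=\sum_{j\le N}y_j(e_j,g_j)$. By \eqref{H2} and \eqref{el},
\begin{align*}
|y|^2&=\beta(\rho w+\vr v,e)+\e^{-1}\big(\rho(s-\tilde s)+\vr(\tilde s-\bar s),g\big)\\
&\le(C+C_N\e^{1/2})\,d\,|y| .
\end{align*}
So for small $\e$ we have $|y|\le Cd$, with $C$ independent of $N$ and $t^*$.

Define $X'$ by adding $(e,g)$ to the slow coordinates $(v^\circ,\Theta)$ of $X$ and keeping its fast coordinates. By \eqref{tri}, $\cE(U(t)|X')\le C_3d^2$, with $C_3$ depending only on the data. If $\delta$ is small, then $X'\in B_\e$ and $C_3\delta\le1/N$.

In passing from $X$ to $X'$, the function $c_v\Theta-\bar p_\theta\xi$ increases by $Mg$. By orthonormality,
\[
|\lambda_j(X')-\lambda_j(X)-y_j|\le C_N\e d\qquad\text{for }j\le N .
\]
Lemma \ref{sq} gives $\cE(U(t+t^*)|S_\e(t^*)X')\le(\eta_0C_3+C_N\e^2)d^2$. We require $\eta_0C_3\le\frac14$ and take $\e$ small.
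\end{proof}

\section{Robust exponential attractors}
\subsection{Smoothing property and Lipschitz continuity}
By \eqref{tri}, \eqref{r1} and \eqref{lip}, the map $(t,X)\mapsto S_\e(t)X$ is Lipschitz continuous from $[0,t^*]\times B_\e$ to $\bX$, uniformly for small $\e$. For $\e=0$ this follows from Lemma \ref{lim} and Case 1 of Lemma \ref{hol} below.

\begin{lemma}\label{cov}
There is $N_1$ such that, for small $\e>0$ and all $k\ge1$, the set $S_\e(kt^*)B_\e$ is the union of at most $N_1^k$ sets of diameter at most $2^{-k}$.
\end{lemma}
\begin{proof}
Take $\eta_0$ small compared with the constants in \eqref{tri}. For $X,X'\in B_\e$ with $\|X-X'\|\le c_N$, Lemma \ref{sq} gives
\[
\|S_\e(t^*)X-S_\e(t^*)X'\|\le\tfrac14\|X-X'\|+C_N|\lambda(X)-\lambda(X')| .
\]
Here $\lambda=(\lambda_1,\dots,\lambda_N)$ is uniformly Lipschitz on $B_\e$. A set of diameter at most $d\le c_N$ can be divided into a fixed number of parts on which $\lambda$ oscillates by at most $d/(4C_N)$. The image of each part has diameter at most $d/2$. Since $B_\e$ is bounded in $H^2$, it is the union of a fixed number of sets of diameter at most $\min\{c_N,1\}$. Induction on $k$ completes the proof.
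\end{proof}

\subsection{Rescaling and H\"older continuity with respect to $\e$}
For $\e'>0$, let $J_\e^{\e'}$ multiply the fast coordinates by $\min\{1,\e/\e'\}$ and keep the slow ones. Let $J^0_\e$ be the identity. Then $J^{\e'}_\e$ maps $B_{\e'}$ into $B_\e$, and $J^{\e'}_{\e'}$ is the identity. The fast coordinates are $O(\e')$ in $L^2$ on $B_{\e'}$, so
\begin{equation}
\|J^{\e'}_{\e_1}X-J^{\e'}_{\e_2}X\|\le C|\e_1-\e_2|,\qquad X\in B_{\e'} .\label{J}
\end{equation}
The next proof follows the two-case argument of \cite{GW,MPZ}.

\begin{lemma}\label{hol}
There is $L_1\geq2$ such that, for small $\e_1\ge\e_2\ge0$, $X_i\in B_{\e_i}$, $k\ge1$ and $t\le kt^*$,
\[
\|S_{\e_1}(t)X_1-S_{\e_2}(t)X_2\|\le L_1^k\big(\|X_1-X_2\|+(\e_1-\e_2)^{1/3}\big).
\]
\end{lemma}
\begin{proof}
By iteration, it suffices to treat $k=1$. A hat denotes the difference of corresponding quantities for the two solutions.

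\textbf{Case 1: comparison with the limit.} Both solutions satisfy \eqref{app} with errors $O(\e_1)$. For a vanishing parameter we take $a=-D\xi$, which has zero mean. Test the differences of the equations by $\bar p_\rho\hat\xi$, $\hat\Theta$ and $\hat v$. The terms containing $a$ and $\Pi$ add up to
\[
\bar p_\rho(\hat a,\hat\zeta)-(\hat\Pi,\dv\hat v)=O(\e_1).
\]
The transport terms are bounded by $C\e_1+C\|\hat v\|_1\|\hat X\|$, and the buoyancy term by $C\|\hat X\|^2$. Gronwall's lemma gives
\begin{equation}
\|\hat X(t)\|\le C\big(\|\hat X(0)\|+\e_1^{1/2}\big).\label{h1}
\end{equation}

\textbf{Case 2: two positive parameters.} Solve \eqref{s1}--\eqref{s3} for the time derivatives:
\[
X_t=\mathcal G_\e(X)=\e^{-1}\mathcal G^0(\dv v,\nabla\zeta)+\mathcal G^1(\e,X).
\]
Here $\mathcal G^0$ is a constant linear map. For $X$ bounded in $H^2$, the function $\mathcal G^1$ is Lipschitz in $\e$ with values in $L^2$. Along $X_2(t')=S_{\e_2}(t')X_2$, we therefore have
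\[
\|\mathcal G_{\e_1}-\mathcal G_{\e_2}\|\le C\e_2(\e_2^{-1}-\e_1^{-1})+C(\e_1-\e_2)\le C(\e_1-\e_2)/\e_1 .
\]
Moreover $\|X_2(t')\|_{\mathbb Y^{\e_1}}\le\Lambda_1$ and $\cW(X_2(t'))\le4$. By Proposition \ref{wp}, the curve $t'\mapsto S_{\e_1}(t-t')X_2(t')$ is defined on $[0,t]$. By \eqref{lip}, it is continuous and its right speed is at most $C\|\mathcal G_{\e_1}-\mathcal G_{\e_2}\|$. Hence
\begin{equation}
\|\hat X(t)\|\le C\big(\|\hat X(0)\|+(\e_1-\e_2)/\e_1\big).\label{h2}
\end{equation}
If $\e_2=0$, then \eqref{h1} suffices. Otherwise we combine \eqref{h1} and \eqref{h2}, using
\[
\min\{\e_1^{1/2},(\e_1-\e_2)/\e_1\}\le(\e_1-\e_2)^{1/3}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\e_0$ satisfy the finitely many smallness conditions imposed above. We adapt the covering construction of \cite{EFNT,EMZ}, using the same centers for all values of the parameter.

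\textbf{Step 1.} For $k\ge1$, choose a grid in $(0,\e_0]$ with at most $C(2L_1)^{3k}$ points, such that every point of $[0,\e_0]$ is within $(2L_1)^{-3k}$ of the grid. For each grid point $\e'$, Lemma \ref{cov} gives at most $N_1^k$ points $X\in B_{\e'}$ whose images form a $2^{-k}$-net of $S_{\e'}(kt^*)B_{\e'}$. Let $F_k$ be the set of all these pairs $(\e',X)$. It has at most $N_2^k$ elements, for a fixed $N_2$. Define
\[
\cM^i_\e=\big\{S_\e(t)J^{\e'}_\e X:\ k\ge1,\ (\e',X)\in F_k,\ kt^*\le t\le it^*\big\},\qquad\cM_\e=\overline{\bigcup_i\cM^i_\e}.
\]
The set $\cM_\e$ is a closed, positively invariant subset of $\mathcal V_\e$. This proves (P1).

Let $X_0\in B_\e$, and let $\e'$ be a grid point nearest to $\e$. By \eqref{J} and Lemma \ref{hol}, $S_\e(kt^*)X_0$ is within $C2^{-k}$ of $S_{\e'}(kt^*)J^\e_{\e'}X_0$. The latter is within $2^{-k}$ of $S_{\e'}(kt^*)X$ for some $(\e',X)\in F_k$. This point, in turn, is within $C2^{-k}$ of $S_\e(kt^*)J^{\e'}_\e X$. Using $S_\e(t^*)B_\e\subset B_\e$ and Lipschitz continuity, we conclude that
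\begin{equation}
\dist(S_\e(t)B_\e,\cM_\e^{k+1})\le C2^{-k}\quad(t\ge kt^*),\qquad\dist(\cM_\e,\cM_\e^{k+1})\le C2^{-k}.\label{net}
\end{equation}
In particular, $\cM_\e$ attracts $B_\e$ exponentially, also for $\e=0$.

\textbf{Step 2.} The set $\cM^{k+1}_\e$ consists of at most $(k+1)N_2^{k+1}$ curves of length at most $Ck$. By \eqref{net}, the fractal dimension of $\cM_\e$ is at most $1+\log_2N_2$. This is (P3).

These curves are indexed by the same sets for every $\e$. So \eqref{J}, \eqref{net} and Lemma \ref{hol} give, for all $k\ge1$,
\[
\dist^{\rm sym}(\cM_{\e_1},\cM_{\e_2})\le C\big(2^{-k}+L_1^k|\e_1-\e_2|^{1/3}\big).
\]
Optimizing in $k$ yields (P4) with $\nu=\log2/(3\log(2L_1))$.

\textbf{Step 3.} It remains to prove (P2), by the transitivity argument of \cite{FGMZ}. Take $t_0$ and $X_i$ from Proposition \ref{att}, and write $t=t_0+it^*+t'$ with $t'\ge0$. Iterating \eqref{lip} gives $\cE(U(t)|S_\e(t')X_i)\le Ce^{Ct'}2^{-i}$. By \eqref{tri} and \eqref{net},
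\[
\inf_{X\in\cM_\e}\cE(U(t)|X)\le C\big(e^{Ct'}2^{-i}+4^{-t'/t^*}\big).
\]
Choose $i$ so that $t'$ is a small fixed fraction of $t-t_0$, up to an error $t^*$. The right side is then at most $Ce^{-\gamma(t-t_0)}$. For $t\le t_0$ we use Lemma \ref{absw}. Since $t_0\le\cQ(E(0))$, (P2) follows, and the theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Apply (P2) with an initial time tending to $-\infty$. By \eqref{tri} and the compactness of $\cM_\e$, for each $t$ there is $X\in\cM_\e$ with $\cE(U(t)|X)=0$. By \eqref{lip}, $U$ coincides after time $t$ with the strong solution starting at $X$. The remaining assertions follow from (P1), (P3) and (P4).
\end{proof}

\end{document}
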